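\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\tr{\mathop{\rm tr}}
\def\Re{\mathop{\rm Re}}
\def\Prob{\mathop{\rm Prob}}
\def\E{{\mathbb E}}
\def\H{{\cal H}}
\def\eps{\varepsilon}
\title{Exact dynamical scaling at a family of integer quantum Hall transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We consider non-interacting electrons in the lowest Landau level at zero temperature, with a square lattice of point impurities, one per flux quantum. The impurity strengths are independent, bounded and of either sign, with $\Prob(|v|<t)=t^\alpha$ and $\alpha\ge1$, $\alpha\ne2$. The Hall conductance jumps by one unit when the fraction of attractive impurities, which is also the filling factor, crosses $1/2$. We prove that near this transition the dissipative conductivity $\sigma_{xx}(\omega)$ is self-averaging and obeys a dynamical finite-size scaling law, with explicit logarithmic corrections and an explicit scaling function. The exponents are $z=2/\min(\alpha,2)$ and $1/\nu=2-z$, and the critical conductivity is obtained as a function of $z$. Every value $1\le z\le2$ thus occurs without interactions, at finite strength of the disorder. The exponent at a generic impurity density is not determined by this work.
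\end{abstract}
\newpage

At a quantum critical point, lengths and frequencies are tied together by the dynamical exponent $z$. For the transitions between Hall plateaus~\cite{Huck}, this exponent can be read off the peak of the dissipative conductivity $\sigma_{xx}$, which broadens with the frequency $\omega$~\cite{Engel}. Let $b$ be the distance to the transition, $L$ the sample size, and $\nu$ the static exponent. The conductivity, in units of $e^2/h$, and the width $W$ of its peak are expected to behave as
\begin{equation}
\sigma_{xx}\approx F\bigl(bL^{1/\nu},\omega L^z\bigr),\qquad
W\approx L^{-1/\nu}f\bigl(\omega L^z\bigr),
\label{law}
\end{equation}
so that $W\sim\omega^\kappa$ in a large sample, with $\kappa=1/(z\nu)$.

Avishai and Luck~\cite{AL} tested these laws numerically in the lowest Landau level. They found $z=1.19\pm0.13$, and suggested that $z$ may differ from the space dimension even for non-interacting electrons. Later computations~\cite{Schw,MAA} have favored $z=2$, the value predicted from the level spacing when the density of states is finite~\cite{Huck,Chalker}, while $z=1$ has been found with Coulomb interactions~\cite{HB}.

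Analytical results are scarcer. For random Landau Hamiltonians, the existence of a delocalized energy, with transport exponent at least $1/4$, has been proved~\cite{GKS}. For lattice models without disorder, the critical conductivity is known rigorously, and equals $\pi/8$ per isotropic Dirac cone~\cite{FMG}. Field theory yields a continuously varying $z$ for Dirac fermions in a random vector potential~\cite{LFSG}. We know of no Landau level with independent random impurities for which the laws~(\ref{law}) have been derived, or $z$ determined exactly.

The purpose of this paper is to do both, for a one-parameter family of impurity distributions. We obtain the exponents, the whole scaling function, and the critical conductivity. The possibility $z\ne2$ raised in Ref.~\cite{AL} thereby becomes a theorem. The scope of the result should be made clear at once. It requires point impurities with exactly one impurity per flux quantum, whereas Ref.~\cite{AL} has $2\pi$ Gaussian impurities per flux quantum. Our critical points are therefore not the generic one, and we neither confirm nor exclude the value $1.19$ for that model.

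We set $\hbar=1$ and choose the unit of length so that $2\pi\ell_H^2=1$, where $\ell_H$ is the magnetic length. The sample is a torus of odd side $L$, threaded by $N=L^2$ flux quanta. The Hamiltonian $\H$ is the projection onto the lowest Landau level of the potential
\begin{equation}
V(r)=\sum_n v_n\,\delta(r-n),
\end{equation}
where $n$ runs over the $N$ integer points of the torus. The moduli and the signs of the $v_n$ are all independent, with
\begin{equation}
\Prob(|v_n|<t)=t^\alpha\quad(0<t\le1),\qquad \Prob(v_n<0)=\frac{1-b}{2}.
\label{dist}
\end{equation}
We take $\alpha\ge1$ and leave out the marginal value $\alpha=2$. For $b=0$, the case $\alpha=1$ is the uniform law used in Ref.~\cite{AL}, and $\alpha=\infty$ is the binary law $v_n=\pm1$. Throughout, $a=\min(\alpha,2)$, $\chi=\pi a/2$, and $\E$ denotes the average over disorder. Lattices of point impurities have been much studied with less than one impurity per flux quantum~\cite{AAG,DMP,IGB}. Part of the Landau level then remains degenerate, and at high field the other states are localized~\cite{DMP}.

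In the Landau gauge, an orthonormal basis $|k\rangle$ is given by the magnetic Bloch functions
\begin{equation}
\Phi_k(r)=\frac{2^{1/4}}{L}\sum_{l\in\mathbb Z}
e^{i(k_1+2\pi l)r_1+ik_2l}\,e^{-\pi(r_2-l-k_1/2\pi)^2},
\end{equation}
with $k\in(2\pi/L)\mathbb Z^2\cap[0,2\pi)^2$. Put $\theta(k)=L\Phi_k(0)$, for any real $k$. At the impurities we have
\begin{equation}
\Phi_k(n)=\frac{e^{ik\cdot n}}{L}\,\theta(k),\qquad
\frac{\partial\Phi_k}{\partial r_2}(n)=-2\pi\,\frac{e^{ik\cdot n}}{L}\,\frac{\partial\theta}{\partial k_1}.
\label{sites}
\end{equation}
Up to the factor $2^{1/4}e^{-k_1^2/4\pi}$, $\theta$ is a Jacobi theta function of $k_2+ik_1$. It has a single, simple zero in the zone, at $k_0=(\pi,\pi)$, as is familiar from the theory of the von Neumann lattice~\cite{BGZ}. Near that point $|\theta|^2\approx\gamma|k-k_0|^2$, with $\gamma>0$. We introduce
\begin{equation}
p=L(k-k_0),\qquad P_k=\frac{L^2|\theta(k)|^2}{\gamma},\qquad g=\sum_k\frac1{P_k}\approx\frac{\ln L}{2\pi}.
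\end{equation}
Since $L$ is odd, $p$ lies on the lattice $2\pi(\mathbb Z+\frac12)^2$. The ratio $P_k/p^2$ is bounded above and below, and tends to 1 at fixed $p$. If $D$ is the diagonal matrix with entries $1/P_k$, then $\tr D=g$ diverges, while $\tr D^2$ stays bounded.

We have $\H=\Theta^\dagger v\,\Theta$, where $v={\rm diag}(v_n)$ and $\Theta_{nk}=\Phi_k(n)$. By Eq.~(\ref{sites}), $\Theta$ is a square invertible matrix. Hence $\H$ has as many negative eigenvalues as there are attractive impurities. We fix the Fermi energy at zero. The mean filling factor is then $(1-b)/2$, and $b$ measures the distance to half filling. Furthermore, $\H$ can be inverted explicitly:
\begin{equation}
K\equiv\Delta_L\H^{-1}=\sum_n\lambda_n|e_n\rangle\langle e_n|,\qquad
\lambda_n=\frac{\tau}{v_n},\qquad \Delta_L=\frac{\gamma\tau}{g}.
\label{K}
\end{equation}
Here $\tau>0$ is arbitrary for the moment, and the $e_n$ are the columns of $\Theta^{-1}$, normalized to unity. They satisfy
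\begin{equation}
|\langle k|e_n\rangle|^2=\frac1{gP_k},\qquad \sum_n|e_n\rangle\langle e_n|=\frac Ng\,D.
\label{frame}
\end{equation}

We next fix $\tau$, and with it the energy unit $\Delta_L$, together with a unit $b_L$ for $b$, by the conditions
\begin{equation}
\frac Ng\,\E\,\frac{\lambda^2}{1+\lambda^2}=1,\qquad
\frac Ng\,\E\,\frac{|\lambda|}{1+\lambda^2}=\frac1{b_L}.
\label{units}
\end{equation}
As $\tau\to0$, the first average behaves as $(\chi/\sin\chi)\tau^\alpha$ for $\alpha<2$, and as $\tau^2\E v^{-2}$ for $\alpha>2$. The second behaves as $\tau\,\E|v|^{-1}$ for $\alpha>1$, and as $\tau\ln(1/\tau)$ for $\alpha=1$. For $\alpha>1$ we therefore have, up to constant factors,
\begin{equation}
\Delta_L\sim L^{-z}(\ln L)^{z/2-1},\qquad b_L\sim L^{-1/\nu}(\ln L)^{1/(2\nu)},
\label{scales}
\end{equation}
with
\begin{equation}
z=\frac2a,\qquad \frac1\nu=2-z.
\label{exps}
\end{equation}
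For $\alpha=1$ we have $\Delta_L\approx2\gamma/(\pi L^2)$ and $b_L\approx\pi/(4\ln L)$, in agreement with $z=2$ and $1/\nu=0$.

The conductivity is given by the same Kubo formula as in Refs.~\cite{AL,Ando},
\begin{equation}
\sigma_{xx}(\omega)=\frac{2\pi^2}{\omega L^2}\sum_{E_j<0<E_i}
|\langle i|\dot X|j\rangle|^2\,\delta(\omega-E_i+E_j),
\end{equation}
where $\dot X$, the projection of $\ell_H^2\,\partial V/\partial r_2$, is the velocity of the guiding center. Equation~(\ref{sites}) gives $\dot X=L(\H J+J^\dagger\H)$, where $J$ is diagonal in $k$, with entries $J_k=(\partial\theta/\partial k_1)/(L\theta)$. These obey $|J_k|^2\le C/P_k$, and $J_k\to1/(p_1-ip_2)$ at fixed $p$. The delta functions are smoothed with an arbitrary continuous weight $h\ge0$ of compact support in $(0,\infty)$. With $\eps_i=E_i/\Delta_L$,
\begin{equation}
\sigma_h\equiv\int h(y)\,\sigma_{xx}(y\Delta_L)\,dy
=2\pi^2\sum_{\eps_j<0<\eps_i}\frac{h(\eps_i-\eps_j)}{\eps_i-\eps_j}
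\Bigl|\eps_iJ_{ij}+\eps_j(J^\dagger)_{ij}\Bigr|^2.
\label{sigh}
\end{equation}

Our main result is the following. {\it If $L\to\infty$ and $b/b_L\to x$, then}
\begin{equation}
\E\,\bigl|\sigma_h-F_h(x)\bigr|\to0,\qquad F_h(x)=\int h(y)F(x,y)\,dy,
\label{main}
\end{equation}
{\it where}
\begin{equation}
F(x,y)=\frac{2\pi^2}{y}\sum_p\frac1{p^2}\int_{\eps'<0<\eps}m_p(d\eps)\,m_p(d\eps')\,
(\eps^2+\eps'^2)\,\delta(y-\eps+\eps').
\label{F}
\end{equation}
{\it The sum runs over $2\pi(\mathbb Z+\frac12)^2$, and $m_p$ is the probability measure such that, for ${\rm Im}\,\zeta>0$,}
\begin{equation}
\int\frac{\eps\,m_p(d\eps)}{\eps-\zeta}=\frac{p^2}{p^2-\Sigma(\zeta)},\qquad
\Sigma(\zeta)=x\zeta-(-i\zeta)^a.
\label{mp}
\end{equation}
This is the first of the laws~(\ref{law}), in the variables $x=b/b_L$ and $y=\omega/\Delta_L$. For $a<2$, Stieltjes inversion gives the density
\begin{equation}
m_p(\eps)=\frac{\sin\chi}{\pi}\,
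\frac{p^2\,|\eps|^{a-1}}{\bigl(p^2-x\eps+|\eps|^a\cos\chi\bigr)^2+|\eps|^{2a}\sin^2\chi}.
\label{dens}
\end{equation}
For $a=2$, $m_p$ consists of two atoms at $\eps_\pm=(-x\pm Y_p)/2$, with weights $|\eps_\mp|/Y_p$, where $Y_p=(x^2+4p^2)^{1/2}$.

The proof takes four steps. The small parameter is $1/g$: each $e_n$ is spread over all length scales, so that it has little overlap with any given $|k\rangle$. We fix $\zeta=is$, with $s>0$, and study
\begin{equation}
M=(1-\zeta K)^{-1},\qquad Q=1-\Re M=(1-M)^\dagger(1-M)=\frac{s^2K^2}{1+s^2K^2}.
\end{equation}
The matrix $M$ is normal, with $\|M\|\le1$. Below, $C$ denotes constants which may depend on $\alpha$, $x$, $s$ and $h$, but not on $L$ or $k$.

(i) We begin with a single impurity, whose $t$-matrix is $t=\zeta\lambda/(1-\zeta\lambda)$. It obeys $\Re t\le0$ and $|t|\le1$. From Eq.~(\ref{units}) and the asymptotic forms following it,
\begin{equation}
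\frac Ng\,\E t=\frac Ng\left(isb\,\E\frac{|\lambda|}{1+s^2\lambda^2}
-\E\frac{s^2\lambda^2}{1+s^2\lambda^2}\right)\to isx-s^a=\Sigma(\zeta).
\end{equation}
Equation~(\ref{units}) also gives $\Prob(|\lambda|>1)\le2g/N$. Since $\alpha\ge1$, it follows that $\Prob(|\lambda|>u)\le2g/(Nu)$ for $u\ge1$. In particular,
\begin{equation}
\rho_0\equiv\Prob(|\lambda|>\sqrt g)\le2\sqrt g/N.
\label{rho}
\end{equation}

In the rest of this step and in the next one, the $\lambda_n$ are conditioned on $|\lambda_n|\le\sqrt g$. This changes $(N/g)\E t$ by $O(g^{-1/2})$ only. Writing $\bar t=\E t$ and $\bar\lambda=\E\lambda$ for the conditioned law, we have
\begin{equation}
\Sigma_L\equiv\frac{N\bar t}{g}\to\Sigma(\zeta),\quad
\E|t|^2\le\frac{Cg}N,\quad \E\lambda^2\le\frac{Cg^{3/2}}N,\quad
|\bar\lambda|\le\frac{Cg^{5/4}}N.
\label{mom}
\end{equation}
The bounds on $\E|t|^2$ and $\E\lambda^2$ follow from Eq.~(\ref{units}) and from the above tail estimate. The last bound follows from $\zeta\lambda=t-\zeta\lambda t$ and the Schwarz inequality.

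(ii) For any $k$, we approximate $M|k\rangle$ by a wave scattered once by each impurity, in the spirit of Foldy's theory~\cite{Foldy}:
\begin{equation}
|\psi\rangle=|k\rangle+\sum_nc_n|e_n\rangle,\qquad c_n=(t_n-\bar t)\langle e_n|k\rangle.
\end{equation}
The $c_n$ are independent and centered, with $\E|c_n|^2\le C/(NP_k)$. Therefore
\begin{equation}
\E\|\psi-k\|^2\le\frac C{P_k},\qquad
\E|\langle k'|\psi-k\rangle|^2\le\frac C{gP_kP_{k'}}.
\label{psi}
\end{equation}
Let $\eta_n=\sum_{m\ne n}\langle e_n|e_m\rangle c_m$. Using $\zeta\lambda_n(1+t_n)=t_n$ and Eq.~(\ref{frame}), we find the identity
\begin{equation}
(1-\zeta K)|\psi\rangle=\Bigl(1-\frac{\Sigma_L}{P_k}\Bigr)|k\rangle-\zeta\,|R\rangle,
\label{id}
\end{equation}
where $R=R_1+R_2+R_3$, with
\begin{equation}
R_1=\sum_n(\lambda_n-\bar\lambda)\eta_ne_n,\quad
R_2=\bar\lambda\Bigl(\frac NgD-1\Bigr)\sum_mc_me_m,\quad
R_3=-\bar t\,K|k\rangle.
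\end{equation}

The vector $R_1$ is a double sum over $n\ne m$. Two of its terms are uncorrelated unless they involve the same pair of sites. Since $\sum_{n,m}|\langle e_n|e_m\rangle|^2=(N/g)^2\tr D^2$,
\begin{equation}
\E\|R_1\|^2\le C\,\frac{g^{3/2}}N\,\frac1{NP_k}\,\frac{N^2}{g^2}=\frac C{\sqrt g\,P_k}.
\end{equation}
Next, $\|De_m\|^2=(\tr D^3)/g\le C/g$, so that
\begin{equation}
\E\|R_2\|^2\le\frac{C\bar\lambda^2}{P_k}\Bigl(\frac{N^2}{g^3}+1\Bigr)\le\frac C{\sqrt g\,P_k}.
\end{equation}
Finally, $\E\|K|k\rangle\|^2\le(\bar\lambda N/gP_k)^2+N\E\lambda^2/(gP_k)\le C\sqrt g/P_k$. As $|\bar t|\le Cg/N$, the term $R_3$ obeys the same bound as the other two.

Applying $M$ to Eq.~(\ref{id}) gives $M|k\rangle=(\psi+\zeta MR)/(1-\Sigma_L/P_k)$. The denominator has modulus at least 1, because $\Re\Sigma_L\le0$. With Eq.~(\ref{psi}), we conclude that, at fixed $p$ and $p'$,
\begin{equation}
\langle k'|M|k\rangle\to\frac{p^2}{p^2-\Sigma(\zeta)}\,\delta_{pp'}
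\label{conv}
\end{equation}
in mean, and that, for all $k$,
\begin{equation}
\E\langle k|Q|k\rangle=\E\|(1-M)|k\rangle\|^2\le C/P_k.
\label{tail0}
\end{equation}

(iii) We now restore the large values of $\lambda_n$. As is usual for random matrices with heavy tails~\cite{BG}, they are treated as a perturbation of low rank. If one $\lambda_n$ is changed by any real amount $\mu$, the change in $M$ is
\begin{equation}
M'-M=\frac{M|e_n\rangle\langle e_n|M}{(\zeta\mu)^{-1}-\langle e_n|M|e_n\rangle}.
\label{rank}
\end{equation}
Put $d_n=\langle e_n|Q|e_n\rangle$. Since $\zeta\mu$ is imaginary, the denominator has modulus at least $1-d_n=\|Me_n\|^2=\|M^\dagger e_n\|^2$.

The norms of $D^{1/2}Me_n$ and $D^{1/2}M^\dagger e_n$ are bounded in two ways. They are at most $C(g^{-1/2}+d_n^{1/2})$, because $\|D^{1/2}e_n\|^2=(\tr D^2)/g$ and $\|(1-M)e_n\|^2=\|(1-M^\dagger)e_n\|^2=d_n$. They are also at most $C(1-d_n)^{1/2}$. Using the first bound if $d_n\le1/2$, and the second otherwise, we obtain for the trace norm
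\begin{equation}
\|D^{1/2}(M'-M)D^{1/2}\|_1\le C\,(g^{-1}+d_n).
\label{one}
\end{equation}
By Eq.~(\ref{frame}), $\sum_nd_n=NT/g$, where $T=\tr DQ$.

Give each site three independent variables: a value of $\lambda$ conditioned on $|\lambda|\le\sqrt g$, a value conditioned on $|\lambda|>\sqrt g$, and a label $U_n$ uniform on $[0,1]$. Let $M(\rho)$ be built with the large value on the sites where $U_n<\rho$, and with the small value elsewhere. Then $M(0)$ is the matrix of step (ii), and $M(\rho_0)$ has the law of the true $M$.

Given that site $n$ switches at $U_n=\rho$, the configuration just before the switch has the law of the one at $\rho$, conditioned on $U_n>\rho$. This event has probability at least $1/2$ for large $L$. Summing Eq.~(\ref{one}) over the switches and using Eq.~(\ref{rho}), we get, for $\rho\le\rho_0$,
\begin{equation}
\E\|D^{1/2}(M(\rho)-M(0))D^{1/2}\|_1\le C\rho_0\frac Ng\,(1+T^*)\le\frac{C(1+T^*)}{\sqrt g},
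\label{all}
\end{equation}
where $T^*=\sup_{\rho\le\rho_0}\E T(\rho)\le g$. The left side bounds $|\E T(\rho)-\E T(0)|$, and $\E T(0)\le C\tr D^2$ by Eq.~(\ref{tail0}). Hence $T^*\le C+C(1+T^*)/\sqrt g$, which shows that $T^*$ is bounded. The right side of Eq.~(\ref{all}) thus tends to zero. It follows that Eq.~(\ref{conv}) holds for the true law, and that
\begin{equation}
\sum_{|p|>\Lambda}\frac{\E\langle k|Q|k\rangle}{P_k}\le\frac C{\Lambda^2}+\frac C{\sqrt g}.
\label{tail}
\end{equation}

(iv) It remains to pass to the conductivity. Let $\mu_{k'k}$ be the spectral measure of $K$ between $|k\rangle$ and $|k'\rangle$, in the variable $w=1/\eps$. The functions $1/(1\pm isw)$, $s>0$, span a dense subspace of the continuous functions vanishing at infinity. By Eq.~(\ref{conv}) and its conjugate, $\mu_{k'k}$ therefore converges vaguely, in probability, to $\delta_{pp'}$ times a deterministic positive measure. The limits $s\to0$ and $s\to\infty$ show that this measure has unit mass and no atom at $w=0$. It is $m_p$, written in the variable $w$. No mass escapes, and $|\mu_{k'k}|\le(\mu_{kk}+\mu_{k'k'})/2$. The convergence thus extends to products of two such measures, tested against bounded continuous functions.

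Split $J=J_<+J_>$, where $J_<$ is the part with $|p|\le\Lambda$. On expanding the square in Eq.~(\ref{sigh}), we meet weights which are bounded continuous functions of $(w_i,w_j)$. They vanish unless $|\eps_i|,|\eps_j|\le Y$, where $Y$ bounds the support of $h$. With $J_<$ in place of $J$, Eq.~(\ref{sigh}) is a finite sum of integrals of these weights against $\mu_{k'k}\otimes\mu_{kk'}$. It is bounded, and only the terms $k=k'$ survive in the limit. They contain the factor
\begin{equation}
\left|\frac{\eps}{p_1-ip_2}+\frac{\eps'}{p_1+ip_2}\right|^2
=\frac{\eps^2+\eps'^2}{p^2}+2\eps\eps'\,\frac{p_1^2-p_2^2}{p^4}.
\end{equation}
The last term cancels under $p_1\leftrightarrow p_2$. What remains is $F_h(x)$, with the sum restricted to $|p|\le\Lambda$.

With $J_>$ in place of $J$, we take $s=1$ and bound the weights by $CQ(w_i)Q(w_j)$. Since $Q\le1$, Eq.~(\ref{sigh}) is then at most $C\tr(QJ_>^\dagger J_>)$, whose mean is controlled by Eq.~(\ref{tail}). Now $\sigma_h^{1/2}$ obeys the triangle inequality as a function of $J$. Letting first $L\to\infty$ and then $\Lambda\to\infty$, we obtain Eq.~(\ref{main}). This completes the proof.

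We now check that $b=0$ is a plateau transition. Let $N_-$ be the number of attractive impurities. The Hall conductance of a sample is the Chern number of its lowest $N_-$ states, as the boundary conditions are twisted~\cite{NTW}. It can be found exactly:
\begin{equation}
\sigma_{xy}=1\quad\hbox{if}\quad\sum_n\frac1{v_n}<0,\qquad
\sigma_{xy}=0\quad\hbox{if}\quad\sum_n\frac1{v_n}>0.
\label{hall}
\end{equation}
A twist shifts the grid of momenta, so that $\Theta$ is invertible except for the one twist which brings $k_0$ onto the grid. There $\Theta$ has a one-dimensional kernel, and its range is the hyperplane orthogonal to $\Omega_n=e^{ik_0\cdot n}$. The vector $v^{-1}\Omega$ is orthogonal to this hyperplane for the form $v$, and the form takes on it the value $\sum_n1/v_n$. By Sylvester's law of inertia, the zero eigenvalue of $\H$ replaces a positive one if this sum is positive, and a negative one if it is negative.

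In the first case, the lowest $N_-$ levels are strictly negative for every twist. No nonzero combination of them can vanish on all attractive sites, since its energy would then be non-negative. The values on these sites therefore trivialize the bundle of occupied states, and $\sigma_{xy}=0$. In the second case, the same argument trivializes the bundle of empty states. The full Landau level has Chern number 1, so that $\sigma_{xy}=1$. The analogous fact for dilute impurities, that the states split off from the Landau level carry no net Chern number, is found in Ref.~\cite{IGB}.

Equation~(\ref{hall}) reduces the mean Hall conductance to the classical limit theorems for sums of independent variables. For $\alpha>1$ and small $q$, the characteristic function of $1/v$ has real part $1-c|q|^a+o(|q|^a)$, with $c>0$, and imaginary part $bq\,(\E|v|^{-1}+o(1))$. At fixed $bL^{1/\nu}$ we thus have $\E\sigma_{xy}\to\Prob(S>bL^{1/\nu})$, where $S$ is a symmetric stable variable of index $a$. The exponent $\nu$ of Eq.~(\ref{exps}) hence also governs the Hall step, here without any logarithm. For $\alpha=1$ the two parts are $1-\pi|q|/2$ and $bq\ln(1/|q|)$ to leading order, and $\E\sigma_{xy}\to1/2-(\arctan x)/\pi$. At fixed $b\ne0$, the Hall conductance tends to 0 or 1 in all cases.

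We turn to the width of the peak. Since Eq.~(\ref{main}) holds for every sequence $b/b_L\to x$, the function $F_h$ is continuous, and $\E\sigma_h$ converges to it uniformly on bounded intervals of $x$. It is even, and it tends to zero as $|x|\to\infty$. Indeed, for $a=2$ it vanishes when $|x|>Y$. For $a<2$, $x\ge2Y^{a-1}$ and $-Y\le\eps<0$, Eq.~(\ref{dens}) gives
\begin{equation}
m_p(\eps)\le\frac{p^2|\eps|^{a-1}}{\pi\,(p^2+x|\eps|/2)^2},
\end{equation}
and dominated convergence applies to Eq.~(\ref{F}).

Let $W$ be the smallest $b>0$ at which $\E\sigma_h$ has fallen to half its value at $b=0$. This is the full width of the peak in filling factor. We prefer it to the second moment used in Ref.~\cite{AL} because it involves bounded values of $x$ only. Suppose that $F_h(0)>0$, which is always true for $a<2$ and $h\ne0$. Uniform convergence gives
\begin{equation}
0<x_-\le\liminf\frac W{b_L}\le\limsup\frac W{b_L}\le x_+<\infty,
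\end{equation}
where $x_-$ and $x_+$ are the infima of the $x>0$ such that $F_h(x)\le F_h(0)/2$ and $F_h(x)<F_h(0)/2$, respectively. They coincide unless $F_h$ touches its half height without crossing it. For a weight $h(y')=h_0(y'/y)/y$ of fixed shape and unit integral, $x_\pm$ are functions of $y=\omega/\Delta_L$. This is the second of the laws~(\ref{law}).

The regime of a large sample corresponds to $y\to\infty$ with this weight, at fixed $u=x/y^{a-1}$. Under $\eps\to y\eps$ and $p^2=y^aP$, Eq.~(\ref{F}) becomes a Riemann sum. Its summand decays at least as $P^{-2}$ at large $P$. It is bounded at small $P$, because one of the two energies must be of order unity, and such energies have weight $O(P)$. After smoothing, $F(x,y)$ therefore tends to $G(x/y^\kappa)$, with
\begin{equation}
G(u)=\frac\pi2\int_0^\infty\frac{dP}P\int_{\eps'<0<\eps}m_P(d\eps)\,m_P(d\eps')\,
(\eps^2+\eps'^2)\,\delta(1-\eps+\eps')
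\end{equation}
and $\kappa=a-1=1/(z\nu)$. Here $m_P$ is the measure~(\ref{mp}) with $p^2=P$ and $x=u$.

The critical conductivity is $\sigma_c=G(0)$. For $u=0$, $m_P$ is the symmetric measure $m_1$ dilated by $P^{1/a}$. Integration over $P$ gives
\begin{equation}
\sigma_c=\frac{\pi a}8\;\E\,\frac{A^2+B^2}{(A+B)^2},
\end{equation}
where $A$ and $B$ are independent, and distributed as $|\eps|$ under $m_1$. For $a<2$, the variable $U=A^a$ has density $(\sin\chi/\chi)/(1+2U\cos\chi+U^2)$, while $A=1$ for $a=2$. In both cases $\E A^{iq}=z\sinh(\pi q/2)/\sinh(\pi zq/2)$. Inserting
\begin{equation}
\frac{AB}{(A+B)^2}=\int_{-\infty}^\infty\frac{q\,dq}{2\sinh\pi q}\,\Bigl(\frac AB\Bigr)^{iq},
\end{equation}
we obtain
\begin{equation}
\sigma_c=\frac\pi{4z}\left(1-z^2\int_0^\infty\frac{q\tanh(\pi q/2)}{\sinh^2(\pi zq/2)}\,dq\right).
\label{sc}
\end{equation}
By contrast, the smoothed $F(x,y)$ vanishes as $y\to0$, since $m_p$ has no atom at zero. The crossover from 0 to $\sigma_c$ thus does take place at $\omega\sim\Delta_L$, which identifies $z$ without ambiguity.

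Three cases can be distinguished.
\begin{itemize}
\item (a) For $\alpha>2$, which includes binary impurities, $z=\nu=\kappa=1$, with the logarithms of Eq.~(\ref{scales}). The scaling functions are
\begin{equation}
F(x,y)=\pi^2\sum_p\frac{Y_p^2+x^2}{Y_p^3}\,\delta(y-Y_p),\qquad G(u)=\frac\pi8\,(1+u^2)
\end{equation}
for $|u|<1$, while $G(u)=0$ for $|u|>1$. This is the absorption of a massive Dirac cone, with $\sigma_c=\pi/8$, although the Landau level has no dispersion and the disorder is the only energy scale.
\item (b) For $1<\alpha<2$, we have $z=2/\alpha$, $\nu=\alpha/(2\alpha-2)$ and $\kappa=\alpha-1$. The dynamical exponent takes every value between 1 and 2, and $\sigma_c$ varies with it according to Eq.~(\ref{sc}).
\item (c) For $\alpha=1$, the uniform law, $z=2$ with no logarithmic correction to $\Delta_L$. The width of the peak is of order $1/\ln L$, and $\sigma_c=\pi/16+1/(4\pi)\approx0.276$.
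\end{itemize}

These results do not contradict the level-spacing argument for $z=2$~\cite{Huck,Chalker}, which assumes a nonzero density of states at the Fermi energy. By Eq.~(\ref{tail0}), $\E\tr Q\le Cg$ for the conditioned law, and each switch~(\ref{rank}) changes $\tr M$ by at most 1. The window $|E|<\Delta_L$ thus contains on average at most $C\ln L$ levels. The density of states in this window is at most $L^{z-2}$ times a power of $\ln L$, and it vanishes for $z<2$. Avishai and Luck proposed that $2-z$ is the anomalous dimension of a density of critical states. In our models such a dimension exists, but it is already visible in the ordinary density of states. For the same reason, we do not read the value $z=1.19$, reached at $\alpha\approx1.68$, as an explanation of their data: it comes with $\nu\approx1.23$ rather than $2.33$.

Two further limitations should be noted. The function $G$ has been obtained by letting $L\to\infty$ at fixed $y$, and then $y\to\infty$, and we have not proved that an infinite sample taken at the outset gives the same result. Also, our error bounds decrease only as powers of $1/\ln L$, so that simulations may approach the limit slowly.

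In conclusion, we have proved dynamical finite-size scaling for the conductivity peak at a family of plateau transitions in the lowest Landau level, with a bounded, independent, scalar disorder. The scaling function is given by Eq.~(\ref{F}), the exponents by Eq.~(\ref{exps}), and the critical conductivity by Eq.~(\ref{sc}). For non-interacting electrons, the dynamical exponent can take any value from 1 to 2.

\end{document}
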